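\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ipT}[2]{\langle #1,#2\rangle_T}
\newcommand{\normT}[1]{\|#1\|_T}
\newcommand{\im}{\mathrm{i}}
\newcommand{\sm}{\setminus}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}\ }

\title{A secant condition for arbitrary networks,\\
and the graphs on which it is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The secant condition for one feedback loop of output strictly passive systems
is extended to every signed interconnection graph. Each negative loop of length
$n$ is discounted by the factor $\cos^n(\pi/n)$, and the discounted gains are
inserted into Mason's formula. This gives both a stability test and a bound on
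the $L^2$ gain. The signed graphs on which the test is also necessary are
determined completely. A version for subsystems that need not be passive is
proved as well.
\end{abstract}

\section{Introduction}

The {\em secant condition\/} of Tyson and Othmer~\cite{TO} and
Thron~\cite{Thron} guarantees that a negative feedback loop of $n$ first-order
lags, with gains $\gamma_1,\dots,\gamma_n$, is stable when
\begin{equation}\label{secant}
\gamma_1\cdots\gamma_n\,\cos^n(\pi/n)<1 .
\end{equation}
Sontag~\cite{Sontag} proved that the same inequality gives $L^2$ stability for
a loop of nonlinear output strictly passive (OSP) systems, if $\gamma_i$ is read
as the ``secant gain'' of the $i$th system. Regulatory networks, however,
usually have many loops, of both signs and with edges in common. One would like
to know what replaces~(\ref{secant}) for them.

Arcak and Sontag~\cite{AS06} identified~(\ref{secant}) with diagonal stability
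of a certain matrix. Building on~\cite{MH}, they showed in~\cite{AS08} that
diagonal stability suffices on any graph. That test is a matrix inequality in
unknown weights, and it has been turned into conditions on loop gains for
special graphs. A branched pathway is treated in~\cite{AS08}.
Arcak~\cite{Arcak} settled {\em cactus\/} graphs, in which two loops share at
most one node, and Wang and Ne\v{s}i\'c~\cite{WN} treated certain graphs in which
two loops may share one edge. Duan, Jafarpour and Bullo~\cite{DJB} gave loop
conditions on arbitrary graphs when all couplings are positive, in which case no
secant appears. Other work enlarges the class of subsystems, either for a single
loop~\cite{CFS,Pates} or, recently, for cactus networks of multivariable linear
systems~\cite{YCQ}.

Here we remove all restrictions on the graph. Give each loop $C$ a weight $p_C$
equal to the absolute value of its gain, multiplied by $\cos^n(\pi/n)$ if the
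loop is negative and has length $n$. We prove that the network is stable if
\[
1-\sum_C p_C+\sum_{\{C,C'\}\ \rm disjoint}p_Cp_{C'}-\cdots>0
\]
for each member of a nested sequence of subnetworks. In particular,
$\sum_Cp_C<1$ is enough. We then prove that the test is necessary for all values
of the gains exactly when any two loops with a common edge are both positive, or
both negative and of equal length. This class contains all cactus graphs, all
positive networks, and networks with arbitrarily many overlapping negative
loops.

For OSP subsystems our test implies diagonal stability, so what it adds
to~\cite{AS08} is an explicit criterion, an explicit gain, and a converse. An
extension to nonpassive subsystems also covers classes that no test based on
constant quadratic supply rates can certify.

The proof combines the angle inequality of~\cite{Sontag} with an induction
familiar from work on the Lov\'asz local lemma~\cite{Shearer,SS}. The two are
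linked by multiplying the interconnection matrix entrywise by a Gram matrix, a
device that Kraaijevanger~\cite{Kra} used to characterize diagonal stability.

Section~\ref{main-sec} gives the definitions and the main statements, and
Section~\ref{ext-sec} describes extensions. The proofs are in
Section~\ref{proof-sec}, except for the construction of destabilizing linear
systems, which is given with some examples in Section~\ref{lin-sec}.

\section{Notations, Definitions, and Statement of Main Results}
\label{main-sec}

Signals are real functions on $[0,\infty)$ that are square integrable on bounded
intervals. We write $\normT{\cdot}$, $\ipT{\cdot}{\cdot}$ and
$\theta_T(\cdot,\cdot)\in[0,\pi]$ for the norm, inner product and angle in
$L^2(0,T)$; the angle is $0$ if either signal vanishes. Initial states are zero.
Following~\cite{Sontag}, a system has {\em secant gain at most\/} $\gamma>0$ if
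each of its input/output pairs $(v,y)$ satisfies
\begin{equation}\label{osp}
\normT{y}^2\le\gamma\,\ipT{v}{y}\qquad\text{for all }T>0 .
\end{equation}

Let $[k]=\{1,\dots,k\}$ and $V=[N]$. A {\em network\/} consists of subsystems
$v_i\mapsto y_i$, $i\in V$, coupled by
\begin{equation}\label{net}
v_i=u_i+\sum_j a_{ij}y_j ,
\end{equation}
where $A=(a_{ij})$ is real with zero diagonal and the $u_i$ are external inputs.
As in~\cite{Sontag}, well-posedness is assumed; our estimates apply to every
solution. The network is {\em $L^2$-stable\/} if there is a $c$ with
$\normT{y}\le c\normT{u}$ for all solutions and all $T$. For
$\gamma=(\gamma_1,\dots,\gamma_N)$, the pair $(A,\gamma)$ is {\em robustly
stable\/} if the network is $L^2$-stable for every choice of subsystems with
secant gains at most $\gamma_i$.

The graph of the network has an edge $j\to i$, of gain $\gamma_ia_{ij}$,
whenever $a_{ij}\ne0$. {\em Paths\/} and {\em loops\/} are directed and do not
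repeat nodes, and we use the same letter for a path or loop and for its set of
nodes. The gain $w_P$ of a path, or $w_C$ of a loop, is the product of the gains
of its edges. The only path from a node to itself has no edges and has gain $1$.
A loop is positive or negative according to the sign of $w_C$. Its {\em angle\/}
and its {\em weight\/} are
\begin{equation}\label{weight}
\phi_C=\begin{cases}0,&w_C>0,\\ \pi/|C|,&w_C<0,\end{cases}
\qquad\qquad p_C=|w_C|\,(\cos\phi_C)^{|C|}.
\end{equation}

Given real numbers $q=(q_C)$ indexed by the loops, and a set $U\subseteq V$, put
\[
\Delta_U(q)=\sum_{F}(-1)^{|F|}\prod_{C\in F}q_C ,
\]
where $F$ runs over the families of pairwise node-disjoint loops contained in
$U$. The empty family contributes $1$. The {\em network secant condition\/} is
\begin{equation}\label{cond}
\Delta_{[k]}(p)>0,\qquad k=1,\dots,N .
\end{equation}
Lemma~2 below shows that it does not depend on the numbering of the nodes.

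\stmt{Theorem 1}
If~(\ref{cond}) holds, then $(A,\gamma)$ is robustly stable. More precisely,
for every solution, every $i$ and every $T>0$,
\begin{equation}\label{gain}
\normT{y_i}\le\sum_{j}\Bigg(\sum_{P:\,j\to i}|w_P|\,
\frac{\Delta_{V\sm P}(p)}{\Delta_V(p)}\Bigg)\gamma_j\normT{u_j},
\end{equation}
where the inner sum is over the paths from $j$ to $i$.

\medskip

For a cascade under unity negative feedback, (\ref{cond}) is~(\ref{secant}), and
we recover the theorem of~\cite{Sontag}. If every two loops meet,
(\ref{cond}) reads $\sum_Cp_C<1$. For two negative loops of length four this is
$|w_C|+|w_{C'}|<4$, the condition found in~\cite{AS08} for the branched pathway.
If $A\ge0$, (\ref{cond}) is the condition on leading principal minors used
in~\cite{DJB}.

Call the signed graph {\em coherent\/} if any two loops with a common edge have
the same angle. Each edge $j\to i$ that lies on a loop then has a well-defined
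angle $\phi_{ij}$. We put $K_{ij}=\gamma_i|a_{ij}|\cos\phi_{ij}$ for these
edges, and $K_{ij}=0$ otherwise. The spectral radius of $K$ is denoted by
$\rho(K)$.

\stmt{Theorem 2}
(a) If the graph is coherent, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho(K)<1$;
\item[(ii)] condition~(\ref{cond}) holds;
\item[(iii)] $(A,\gamma)$ is robustly stable;
\item[(iv)] the network is $L^2$-stable for all linear time-invariant subsystems
of dimension at most two with secant gains at most $\gamma_i$.
\end{enumerate}
If moreover all loops are negative, dimension one suffices in (iv).

(b) If the graph is not coherent, there is a robustly stable pair $(A,\gamma)$
with this signed graph for which~(\ref{cond}) fails.

\medskip

For instance, suppose that all loops are negative and have length $n\ge3$. Then,
however they overlap, robust stability holds if and only if the matrix
$(\gamma_i|a_{ij}|)$ has spectral radius less than $\sec(\pi/n)$. The small-gain
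theorem requires this radius to be less than $1$.

A large graph has many families of disjoint loops, so simpler tests are useful.
The second one below involves only the loops through one node at a time.

\stmt{Corollary 1}
Condition~(\ref{cond}) holds if $\sum_Cp_C<1$. It also holds if there is a
$\lambda>1$ such that $\sum_{C\ni i}p_C\lambda^{|C|}\le\lambda-1$ for every
node $i$.

\medskip

A real matrix $E$ is {\em diagonally stable\/} if $DE+E^{\top}D$ is negative
definite for some positive diagonal matrix $D$.

\stmt{Corollary 2}
Condition~(\ref{cond}) implies that $E=A-\diag(1/\gamma_i)$ is diagonally
stable. If the graph is coherent, the converse is true as well.

\medskip

Thus~(\ref{cond}) can be used to verify the matrix hypothesis in the state-space
convergence theorems of~\cite{AS08}. In a cactus no two loops share an edge, so
there~(\ref{cond}) is equivalent to the criterion of~\cite{Arcak}.

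\section{Extensions}
\label{ext-sec}

Only inner products enter the proof of Theorem~1. Signals may therefore take
values in a Hilbert space. If~(\ref{osp}) holds for differences of input/output
pairs, then~(\ref{gain}) holds for differences of solutions. A diagonal entry
$a_{ii}<1/\gamma_i$ can be absorbed into the $i$th subsystem, whose gain bound
becomes $\gamma_i/(1-\gamma_ia_{ii})$.

Passivity itself can also be dropped. A {\em profile\/} is a nonincreasing
function $g:[0,\pi]\to[0,\infty)$, with $g(0)>0$, such that
\[
h(r\cos\theta,r\sin\theta)=r\,g(|\theta|)\qquad(r\ge0,\ |\theta|\le\pi)
\]
is a convex function on $\R^2$. A system {\em has profile\/} $g$ if
\[
\normT{y}\le g(\theta_T(v,y))\,\normT{v}
\]
for all input/output pairs and all $T$. This is a bound on the finite-horizon
scaled graph of the system; see~\cite{CFS} for the use of scaled graphs in a
single loop. The profile $\gamma\max\{\cos\theta,0\}$ expresses~(\ref{osp}). A
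constant profile expresses a bound on the $L^2$ gain, and so admits delays.

\stmt{Theorem 3}
Suppose that the $i$th subsystem has profile $g_i$. Put $\gamma_i=g_i(0)$, keep
$p_C=w_C$ for positive loops, and for negative loops put
\[
p_C=|w_C|\,\max\Big\{\prod_{i\in C}\frac{g_i(\theta_i)}{\gamma_i}\ :\
\theta_i\ge0,\ \sum_{i\in C}\theta_i=\pi\Big\}.
\]
With these weights, (\ref{cond}) implies~(\ref{gain}).

\medskip

As an example, take $g_i=\gamma_i\max\{\cos\theta,\varepsilon_i\}$ with
$0\le\varepsilon_i\le1$. This allows~(\ref{osp}) to fail whenever
$\normT{y}\le\varepsilon_i\gamma_i\normT{v}$, in the spirit of Chaffey's
rolled-off passivity~\cite{Chaffey}. A negative loop of length $n$ then has
weight
\[
p_C=|w_C|\,\max\Big\{\cos^n(\pi/n),\ \max_{i\in C}\varepsilon_i\Big\}.
\]
Indeed, a product with a factor $\varepsilon_i$ is at most $\varepsilon_i$, and
this value is attained at $\theta_i=\pi$, while a product of positive cosines is
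largest at equal angles. Hence, if all negative loops have length at least three
and all $\varepsilon_i\le1/8$, Theorem~1 holds unchanged, although no subsystem
need be passive.

This conclusion cannot be reached by describing the class of subsystems through
constraints $c_0\normT{v}^2+c_1\ipT{v}{y}+c_2\normT{y}^2\ge0$. A constraint valid
for the class holds for every constant gain in $[-\varepsilon\gamma,\gamma]$.
By taking convex combinations, it holds for every system in that conic sector.
One such system is $\gamma(1-\varepsilon s)/(1+s)$. For $\varepsilon>0$ and
$n\ge3$, its modulus at phase $-\pi/n$ exceeds $\gamma\cos(\pi/n)$. A negative
loop of $n$ copies therefore has an imaginary pole for some
$\gamma<\sec(\pi/n)$.

\section{Proof of Main Results}
\label{proof-sec}

The first lemma is the angle inequality of~\cite{Sontag}, restated so as to
allow arbitrary signs and to record the cases of equality.

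\stmt{Lemma 1}
Let $e_1,\dots,e_n$, $n\ge2$, be unit vectors in a real Hilbert space. Put
$e_0=e_n$ and $\Pi=\prod_{k=1}^n\ip{e_{k-1}}{e_k}$. Then
$-\cos^n(\pi/n)\le\Pi\le1$. If the upper bound is attained, all factors have
modulus $1$. If the lower bound is attained, all factors have modulus
$\cos(\pi/n)$.

\medskip\noindent{\em Proof.}
The claims about the upper bound are clear, and so is the case $n=2$, where
$\Pi=\ip{e_1}{e_2}^2$. Let $n\ge3$ and $\Pi<0$. Put $f_0=e_0$, and choose
$f_k=\pm e_k$ successively so that the angle $\theta_k$ between $f_{k-1}$ and
$f_k$ is less than $\pi/2$. Since $\Pi<0$, we end with $f_n=-f_0$. The triangle
inequality on the sphere gives $\sum\theta_k\ge\pi$. As $\ln\cos$ is strictly
concave and strictly decreasing on $[0,\pi/2)$, we get
$|\Pi|=\prod\cos\theta_k\le\cos^n(\pi/n)$, with equality only if every
$\theta_k$ is $\pi/n$. \hfill$\square$

\medskip

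The second lemma adapts the induction of~\cite{Shearer,SS}. It is essential for
us that $q$ is bounded only from above: a negative $q_C$ may have any size.
Separating the families that cover a node $i\in W$ from those that do not, we
have
\begin{equation}\label{rec}
\Delta_W(q)=\Delta_{W\sm i}(q)-\sum_{C:\ i\in C\subseteq W}q_C\,
\Delta_{W\sm C}(q).
\end{equation}

\stmt{Lemma 2}
Let $p$ be any nonnegative weights satisfying~(\ref{cond}), and let
$q_C\le p_C$ for all $C$. Then, for all $U\subseteq W\subseteq V$,
\begin{equation}\label{comp}
\Delta_U(q)>0\qquad\text{and}\qquad
\frac{\Delta_U(q)}{\Delta_W(q)}\le\frac{\Delta_U(p)}{\Delta_W(p)} .
\end{equation}

\noindent{\em Proof.}
Call $W$ {\em good\/} if~(\ref{comp}) holds for all $q\le p$ and all
$U\subseteq W$. The empty set is good. Suppose that $i\in W$ and that $W\sm i$
is good. For $i\in C\subseteq W$ we have
\[
q_C\frac{\Delta_{W\sm C}(q)}{\Delta_{W\sm i}(q)}\le
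p_C\frac{\Delta_{W\sm C}(q)}{\Delta_{W\sm i}(q)}\le
p_C\frac{\Delta_{W\sm C}(p)}{\Delta_{W\sm i}(p)},
\]
so~(\ref{rec}) gives
\begin{equation}\label{step}
\frac{\Delta_W(q)}{\Delta_{W\sm i}(q)}\ge
\frac{\Delta_W(p)}{\Delta_{W\sm i}(p)}\qquad\text{for all }q\le p .
\end{equation}

We first show, by induction on $|W|$, that $W$ is good whenever $\Delta_U(p)>0$
for all $U\subseteq W$. Every $W\sm i$ is good by the inductive hypothesis,
so~(\ref{step}) gives $\Delta_W(q)>0$. If $U\ne W$, pick $i\in W\sm U$. Then
$\Delta_U(q)>0$, and multiplying the inequality~(\ref{comp}) for the pair
$U\subseteq W\sm i$ by the reciprocal of~(\ref{step}) gives~(\ref{comp}) for the
pair $U\subseteq W$.

We now show, by induction on $k$, that $[k]$ is good. If $[k-1]$ is good,
then~(\ref{step}) and~(\ref{cond}) give $\Delta_{[k]}(q)>0$ for all $q\le p$.
Given $U\subseteq[k]$, take $q_C=p_C$ for $C\subseteq U$ and $q_C=0$ otherwise.
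This yields $\Delta_U(p)=\Delta_{[k]}(q)>0$, so $[k]$ is good by the preceding
paragraph. For $k=N$ we find that all $\Delta_U(p)$ are positive, and hence that
every $W$ is good. \hfill$\square$

\medskip

We shall also use Mason's formula~\cite{Mason}, which is the expansion of a
determinant and its cofactors by cycles. Let $M$ be a matrix with $M_{ij}=0$
unless $j\to i$ is an edge. Let $q_C$ and $m_P$ be the products of its entries
along a loop $C$ and a path $P$. Then
\begin{equation}\label{mason}
\det(I-M)=\Delta_V(q),\qquad
\big[(I-M)^{-1}\big]_{ij}=\sum_{P:\,j\to i}m_P\,
\frac{\Delta_{V\sm P}(q)}{\Delta_V(q)},
\end{equation}
the second identity holding when $\Delta_V(q)\ne0$.

\medskip\noindent{\em Proof of Theorem 1.}
Fix a solution and $T>0$. On $[0,T]$ write $y_i=r_ie_i$, where $r_i=\normT{y_i}$
and $e_i$ is a unit vector, chosen arbitrarily if $r_i=0$. Put
$X_{ij}=\ipT{e_i}{e_j}$. If $r_i>0$, then~(\ref{osp}), (\ref{net}) and the
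Cauchy--Schwarz inequality give
\[
r_i\le\gamma_i\normT{u_i}+\sum_j\gamma_ia_{ij}X_{ij}r_j .
\]
Let $t_i\in(0,1]$ be the ratio of the left side to the right side, and let
$t_i=0$ if $r_i=0$. We obtain the linear equations
\begin{equation}\label{lin}
(I-M)r=b,\qquad M_{ij}=t_i\gamma_ia_{ij}X_{ij},\qquad
b_i=t_i\gamma_i\normT{u_i}.
\end{equation}
The product of the entries of $M$ along a loop is
\begin{equation}\label{qC}
q_C=w_C\prod_{i\in C}t_i\prod_{(j\to i)\text{ in }C}X_{ij},
\end{equation}
and Lemma~1 gives $q_C\le p_C$ for loops of either sign. Also $|m_P|\le|w_P|$
for every path. By Lemma~2, $\det(I-M)>0$ and
\[
0<\frac{\Delta_{V\sm P}(q)}{\Delta_V(q)}\le
\frac{\Delta_{V\sm P}(p)}{\Delta_V(p)} .
\]
Solving~(\ref{lin}) by means of~(\ref{mason}) now gives~(\ref{gain}).
\hfill$\square$

\medskip\noindent{\em Proof of Theorem 3.}
Keep the notation $r_i,e_i$, let $h_i$ be the convex function attached to $g_i$,
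and for $x\in L^2(0,T)$ put
\[
H_i(x)=\normT{x}\,g_i(\theta_T(x,e_i))
=h_i\big(\ipT{x}{e_i},\ \normT{x-\ipT{x}{e_i}e_i}\big).
\]
The function $h_i$ is convex and positively homogeneous, hence subadditive. It
is even in its second argument, hence nondecreasing in that argument on
$[0,\infty)$. Together with the triangle inequality, these facts show that $H_i$
is subadditive. If $r_i>0$, then $r_i\le H_i(v_i)$, and so
\[
r_i\le\gamma_i\normT{u_i}+\sum_j|a_{ij}|\,g_i(\psi_{ij})\,r_j,
\qquad\psi_{ij}=\theta_T(\sgn(a_{ij})e_j,\,e_i).
\]
As before we obtain $(I-M)r=b$, now with $M_{ij}=t_i|a_{ij}|g_i(\psi_{ij})$.
Since $g_i\le\gamma_i$, we have $|m_P|\le|w_P|$ for all paths, and $q_C\le p_C$
for positive loops.

Let $i_0\to i_1\to\dots\to i_n=i_0$ be a negative loop, and let $\sigma_k$ be
the product of the signs of its first $k$ edges. The vectors $\sigma_ke_{i_k}$
lead from $e_{i_0}$ to $-e_{i_0}$, and their consecutive angles are the
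$\psi_{ij}$ of the loop. These angles therefore sum to at least $\pi$. Reducing
them until the sum is $\pi$ does not decrease any $g_i(\psi_{ij})$, so again
$q_C\le p_C$. Lemma~2 and~(\ref{mason}) finish the proof as above.
\hfill$\square$

\medskip\noindent{\em Proof of Theorem 2.}
(a) The product of the entries of $K$ along a loop $C$ is $p_C$. Hence the
numbers $\Delta_{[k]}(p)$ are the leading principal minors of $I-K$. Since
$K\ge0$, no principal submatrix has spectral radius larger than $\rho(K)$. If
$\rho(K)<1$ these minors are therefore positive, so (i) implies (ii). Theorem~1
shows that (ii) implies (iii), and (iii) contains (iv). That (iv) implies (i) is
proved in Section~\ref{lin-sec}.

(b) Let $C$ and $C'$ share an edge, with $\phi_C<\phi_{C'}$. Then
$\phi_C<\pi/2$, so $p_C>0$. Number the nodes so that the shared edge is
$j\to N$. Take all $\gamma_i=1$, and give the edges gains of the prescribed
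signs, so small that~(\ref{cond}) holds.

Now increase $\alpha=|a_{Nj}|$. The numbers $\Delta_U(p)$ with $N\notin U$ do
not change, and they are positive by Lemma~2. The number $\Delta_V(p)$ is an
affine function of $\alpha$, with slope
$-\sum_L(p_L/\alpha)\Delta_{V\sm L}(p)<0$, the sum being over the loops that use
the edge $j\to N$. Stop when $\Delta_V(p)=0$. Condition~(\ref{cond}) now fails.
It held for all smaller $\alpha$, so $\Delta_U(p)\ge0$ for every $U$, by Lemma~2
and continuity.

Let $t\in[0,1]^N$, let $X$ be any Gram matrix of $N$ unit vectors, and define
$M$ and $q$ by~(\ref{lin}) and~(\ref{qC}). Then $q\le p$. Substituting
$-q_L=-p_L+(p_L-q_L)$ in the definition of $\Delta_V(q)$ gives
\begin{equation}\label{taylor}
\det(I-M)=\sum_F\Delta_{V\sm\bigcup F}(p)\prod_{L\in F}(p_L-q_L),
\end{equation}
where $F$ runs over the families of disjoint loops. All terms are nonnegative.

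Suppose that $q_C=p_C$ and $q_{C'}=p_{C'}$. Since $p_C>0$, Lemma~1 shows that
$t_i=1$ for $i\in C$ and that $|X_{Nj}|=\cos\phi_C$. If $p_{C'}>0$, it shows
likewise that $|X_{Nj}|=\cos\phi_{C'}$. If $p_{C'}=0$, then $C'$ is the negative
loop $j\to N\to j$, so $q_{C'}=w_{C'}X_{Nj}^2$, and again
$|X_{Nj}|=0=\cos\phi_{C'}$. Either case contradicts $\phi_C<\phi_{C'}$.

Hence one of the terms $F=\{C\}$, $F=\{C'\}$ in~(\ref{taylor}) is positive, and
$I-M$ is invertible. The pairs $(t,X)$ form a compact set, so $(I-M)^{-1}$ is
bounded uniformly over them. By~(\ref{lin}), $(A,\gamma)$ is robustly stable.
\hfill$\square$

\medskip\noindent{\em Proof of Corollary 1.}
All $\Delta$'s are evaluated at $p$. Suppose that $\sum_Cp_C<1$. We claim that
$1-\sum_{C\subseteq W}p_C\le\Delta_W\le1$ for all $W$. If this holds for the
proper subsets of $W$, their $\Delta$'s lie in $(0,1]$, and~(\ref{rec}) gives
the claim for $W$.

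The second hypothesis is a condition of the type introduced by Gruber and
Kunz~\cite{GK} for polymer models. We claim that
$\Delta_W\ge\Delta_{W\sm i}/\lambda>0$ whenever $i\in W$. If this holds for
smaller sets, then $\Delta_{W\sm C}\le\lambda^{|C|-1}\Delta_{W\sm i}$ for
$i\in C\subseteq W$. By~(\ref{rec}),
$\Delta_W/\Delta_{W\sm i}\ge1-(\lambda-1)/\lambda=1/\lambda$. \hfill$\square$

\medskip\noindent{\em Proof of Corollary 2.}
Barker, Berman and Plemmons~\cite{BBP} proved that $E$ is diagonally stable if
and only if $EY$ has a negative diagonal entry for every nonzero symmetric
positive semidefinite $Y$. Suppose that $Y$ is positive semidefinite and that
$(EY)_{ii}\ge0$ for all $i$. Write $Y$ as the Gram matrix of
$y_1,\dots,y_N\in L^2(0,T)$. Then
$\normT{y_i}^2\le\gamma_i\ipT{\sum_ja_{ij}y_j}{y_i}$ for all $i$. These
inequalities, for one $T$, are all that the proof of Theorem~1 uses when $u=0$.
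So every $y_i$ vanishes, and $Y=0$. The converse is proved in the next section.
\hfill$\square$

\section{Linear Systems}
\label{lin-sec}

Every real matrix with negative diagonal has the form $A-\diag(1/\gamma_i)$. By
Corollary~2, it is Hurwitz when~(\ref{cond}) holds. This extends the classical
secant test to matrices with any off-diagonal pattern.

We now complete the proofs of Theorem~2(a) and Corollary~2. Let the graph be
coherent and suppose that $\rho=\rho(K)\ge1$. By Perron--Frobenius theory there
is a set $W$, with $|W|\ge2$, on which the principal submatrix $K_W$ is
irreducible and $K_Wr=\rho r$ for some positive vector $r$. The subgraph induced
on $W$ is strongly connected, so each of its edges $j\to k$ lies on a loop. Put
\[
\zeta_{kj}=\sgn(a_{kj})\,e^{-\im\phi_{kj}} .
\]
The product of these numbers is $1$ around a positive loop, and is
$-e^{-\im\pi}=1$ around a negative loop. It is therefore $1$ around every closed
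walk in $W$.

Fix a root in $W$, and let $\xi_k$ be the product of the $\zeta$'s along a walk
in $W$ from the root to $k$. Any two such walks can be closed by the same return
walk, so $\xi_k$ is well defined, and $\xi_k=\zeta_{kj}\xi_j$ on every edge. With
$z_k=r_k\xi_k$ we have $a_{kj}z_j=|a_{kj}|e^{\im\phi_{kj}}r_j\xi_k$. Summing over
the edges into $k$ from $W$ gives
\begin{equation}\label{phasor}
(A_Wz)_k=\Big(\frac{\rho}{\gamma_k}+\im\tau_k\Big)z_k,\qquad
\tau_k=\frac1{r_k}\sum_{j}|a_{kj}|\,r_j\sin\phi_{kj}\ \ge\ 0 .
\end{equation}
Let the subsystems outside $W$ have zero output. For $k\in W$, take the transfer
function
\[
G_k(s)=\frac1{\tau_ks+\rho/\gamma_k}\quad\text{if }\tau_k>0,\qquad
G_k(s)=\frac{s}{s^2+(\rho/\gamma_k)s+1}\quad\text{if }\tau_k=0 .
\]
Each $G_k$ is stable and satisfies $|G_k|^2=(\gamma_k/\rho)\RE G_k$ on the
imaginary axis. By Parseval's identity and causality, its secant gain is at most
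$\gamma_k/\rho\le\gamma_k$; see~\cite{Sontag}. In both cases
$1/G_k(\im)=\rho/\gamma_k+\im\tau_k$. By~(\ref{phasor}), the matrix
$\diag(1/G_k(s))-A_W$ is singular at $s=\im$. Its inverse is the closed-loop
transfer matrix on $W$, which therefore has a pole at $\im$. So the network is
not $L^2$-stable, and (iv) implies (i). If all loops are negative, then every
$\tau_k$ is positive and only first-order lags are used.

Finally, extend $z$ by zero to $V$. For any positive diagonal matrix
$D=\diag(d_k)$, (\ref{phasor}) gives
$\RE(z^*DEz)=(\rho-1)\sum_kd_k|z_k|^2/\gamma_k\ge0$. Thus $E$ is not diagonally
stable. Since~(\ref{cond}) is equivalent to $\rho<1$, this proves the converse
in Corollary~2.

\medskip

As a first example, consider a cascade $1\to2\to\dots\to N$ with arbitrary
feedback edges $k\to j$, $j<k$. Each feedback edge closes exactly one loop, with
nodes $j,\dots,k$, and there are no other loops. Let $p_{jk}$ be its weight, or
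zero if the edge is absent. The numbers $\Delta_k=\Delta_{[k]}(p)$ satisfy
\[
\Delta_0=1,\qquad\Delta_k=\Delta_{k-1}-\sum_{j<k}p_{jk}\Delta_{j-1}.
\]

Suppose in particular that each stage $k\ge n$ inhibits stage $k-n+1$, where
$n\ge3$, and that every loop has gain $-w<0$. Consecutive loops share $n-2$
edges, so the graph is not a cactus when $N>n$, but it is coherent. We claim
that these cascades are robustly stable for every $N$ if and only if
\[
w\le\frac{(n-1)^{n-1}}{n^n}\,\sec^n\frac{\pi}{n}.
\]
For $n=3$ the bound is $32/27$, where the small-gain theorem gives $4/27$. To
prove the claim, put $p=w\cos^n(\pi/n)$ and $R_k=\Delta_k/\Delta_{k-1}$. Then
$R_k=1$ for $k<n$, and $R_k=1-p/(R_{k-1}\cdots R_{k-n+1})$ for $k\ge n$. If
$p\le(n-1)^{n-1}/n^n$, induction gives $R_k\ge1-1/n$. Conversely, if all $R_k$
are positive, induction shows that they are nonincreasing. Their limit
$R\in[0,1]$ satisfies $p=R^{n-1}(1-R)\le(n-1)^{n-1}/n^n$. Theorem~2(a) now gives
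the claim.

The last example shows that the test can be nearly exact without coherence. Take
four stages with $\gamma_i=1$ and
\[
a_{21}=b,\qquad a_{32}=a_{43}=1,\qquad a_{14}=-1,\qquad a_{24}=-a,
\]
where $a,b>0$. There are two nested negative loops, of lengths three and four,
and~(\ref{cond}) reads $a/8+b/4<1$. Define $\beta\in(0,\pi/2)$ by
$\cos\beta=a/(2a+b)$, put $\tau=\cot(\beta/2)$, and take $G_1=1/(1+s/\tau)$ and
$G_3=G_4=1/(1+\tau s)$. At $s=\im$, the transfer function from $y_2$ to $v_2$
has the value
\[
\mu=\sin^2(\beta/2)\big(ae^{\im\beta}+b\cos(\beta/2)e^{\im\beta/2}\big).
\]
Here $\IM\mu>0$, and the inequality $(a+2b)(2a+b)\le\frac94(a+b)^2$ gives
\[
\RE\mu=\frac{(a+b)^2}{4(2a+b)}\ge\frac89\Big(\frac a8+\frac b4\Big).
\]
The lag $G_2=1/(\RE\mu+s\IM\mu)$ has secant gain $1/\RE\mu$ and produces a
closed-loop pole at $\im$. Robust stability therefore holds when $a/8+b/4<1$,
and fails when $a/8+b/4\ge9/8$.

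\end{document}
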